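# PRIMARY DECOMPOSITION OF BINOMIAL IDEALS OVER COMMUTATIVE RINGS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud and Sturmfels proved that, over an algebraically closed field, the primary components of a binomial ideal can be chosen binomial. For every commutative ring $A$ we determine the least number $t(A)$ such that each finitely generated binomial ideal over $A$ has primary components generated by polynomials with at most $t(A)$ terms. In particular we find all rings, Noetherian or not, for which two terms suffice. They include $\mathbf Q^{\rm ab}$, $\overline{\mathbf F}_p[s]$ and the valuation ring of $\mathbf C_p$, whereas over $\mathbf C[s]$ there is no bound at all. Every binomial ideal over $\mathbf Z$ acquires a binomial primary decomposition over a ring of cyclotomic integers.

## Introduction

Primary decomposition does not as a rule respect sparseness. Ideals generated by binomials are an exception: over an algebraically closed field, such an ideal has a minimal primary decomposition into binomial ideals (Eisenbud–Sturmfels [1994], Theorem 7.1). We find all coefficient rings for which this theorem is true, and for every other ring we find how many terms the components need.

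Let $A$ be a nonzero commutative ring and $S=A[x_1,\dots,x_n]$. A *term* is an element $ax^u$ with $a\in A$. A *$t$-nomial* is a sum of at most $t$ terms, and a *$t$-nomial ideal* is an ideal generated by $t$-nomials. For $t=2$ we say *binomial*. Let $t(A)\le\infty$ be the least $t$ such that, for all $n$, every finitely generated binomial ideal of $S$ is a finite intersection of primary $t$-nomial ideals.

Let $\mathcal N$ be the set of integers of the form $4$ times an odd squarefree number. For a field $k$, let $k_N$ be the splitting field of $z^N-1$, and put
$$d(k)=\sup_{N\in\mathcal N}\,[k_N:k].$$
This is the degree of the extension generated by $\sqrt{-1}$ and the roots of unity of prime order.

A *chain ring* is a ring whose ideals are totally ordered, and a *Prüfer domain* is a domain whose localizations at primes are chain rings. We call $A$ *admissible* if it is a finite product of rings of the following types:

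1. fields;
2. zero-dimensional chain rings whose residue field has positive characteristic;
3. one-dimensional Prüfer domains in which each nonzero element lies in finitely many maximal ideals, and each maximal ideal has a residue field of positive characteristic.

**Theorem.** *If $A$ is admissible, then*
$$t(A)=1+\sup_{\mathfrak p\in\operatorname{Spec}A}d(\kappa(\mathfrak p)),$$
*where $\kappa(\mathfrak p)$ is the residue field at $\mathfrak p$. When this number is finite, the decompositions can be chosen minimal. If $A$ is not admissible, then $t(A)=\infty$.*

Here are some values.

| $A$ | $t(A)$ |
|---|---|
| $\mathbf C$, $\mathbf C(s)$, $\mathbf Q^{\rm ab}$, $\overline{\mathbf F}_p[s]$, the valuation ring of $\mathbf C_p$ | $2$ |
| $\mathbf R$ | $3$ |
| the Witt vectors of $\overline{\mathbf F}_p$, for odd $p$ | $p$ |
| $\mathbf Z$, $\mathbf C[s]$, $\mathbf C[s]/(s^2)$, $\overline{\mathbf F}_p[s_1,s_2]$ | $\infty$ |

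The ring $\mathbf Z$ lacks only roots of unity, and a single ideal needs finitely many of them. Thus each binomial ideal over $\mathbf Z$ has a minimal binomial primary decomposition over some $\mathbf Z[\zeta_N]$ (Corollary 5.4).

Finite generation cannot be omitted. If $\mathfrak a_1\subsetneq\mathfrak a_2\subsetneq\cdots$ are ideals of $A$, then $I=\sum\mathfrak a_jx^jA[x]$ has no primary decomposition, because the ideals $(I:x^j)$ do not stabilize.

The closest earlier work concerns fields. Dickenstein, Matusevich and Miller [2010] described the components combinatorially in characteristic zero. Kahle [2010] computed them over cyclotomic fields for ideals generated by differences of monomials. Kahle and Miller [2014] dispensed with hypotheses on the field by replacing primary ideals with mesoprimary ones. Eser and Matusevich [2016] described associated primes and unmixed decompositions of cellular binomial ideals over any field. Kahle, Miller and O'Neill [2016] showed that "primary" cannot be strengthened to "irreducible". For monoid algebras over general rings, see Gilmer [1984].

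The paper is arranged as follows. Section 1 replaces Gröbner bases by Gaussian elimination over chain rings. Section 2 contains the field theory, which rests on a theorem of Kneser. Section 3 supplies the finiteness statements needed when $A$ is not Noetherian. Section 4 treats associated primes and isolated components. We prove the upper bound for $t(A)$ in Section 5 and the lower bound in Section 6.

Two examples show that the theory over a field does not carry over formally. First, radicals of binomial ideals over $\mathbf Z$ need not be binomial. Let $p$ be a prime. The radical of $I=(x^p-1,\ p(y-1))$ contains $(x-1)(y-1)$, which is not in $I$. But a binomial in $\sqrt I$ vanishes at $(\zeta,1)$ for all $\zeta^p=1$, and also modulo $(p,x-1)$, and these conditions force it into $I$.

Second, principal ideal domains do not all behave alike. Let
$$I=\bigl(\epsilon^2,\ \epsilon(y-z),\ y(x-1),\ z(x-1-\epsilon),\ y^2,\ yz,\ z^2\bigr)\subset A[x,y,z].$$
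For $A=\mathbf Z$ and $\epsilon=p$ there is a binomial primary decomposition $I=(p^2,y,z)\cap(I+(x^p-1))$. For $A=\mathbf C[\epsilon]$, the element $\epsilon y\notin I$ lies in every binomial primary ideal containing $I$ (see the proof of Proposition 6.3).

## 1. Elimination over chain rings

In this section $T$ is obtained from $S$ by inverting some of the variables, possibly none.

**Lemma 1.1.** *Let $F$ be a free module with a fixed basis over a chain ring, and let $F'$ be spanned by part of the basis. If $H\subseteq F$ is generated by vectors with at most two nonzero coordinates, then so is $H\cap F'$.*

*Proof:* We may assume that $H$ is finitely generated and that just one basis vector $e$ is removed. Write the generators as $a_je+w_j$ with $w_j\in F'$, numbered so that $a_1$ divides every $a_j$. We may assume $a_1\ne0$. Put $a_j=c_ja_1$, with $c_j=0$ when $a_j=0$. Then $H\cap F'$ is generated by $\operatorname{Ann}(a_1)w_1$ and the vectors $w_j-c_jw_1$ for $j>1$. These have the required form, since $w_j$ has at most one nonzero coordinate whenever $a_j\neq0$. ∎

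**Corollary 1.2.** *Let $A$ be a chain ring and $I\subseteq T$ a binomial ideal.*

*(a) The $A$-linear relations modulo $I$ among any family of terms $\tau_\lambda$ are generated by relations involving at most two of them.*

*(b) The ideals $I\cap S$ and $(I:\tau)$, for a term $\tau$, are binomial.*

*(c) Every syzygy modulo $I$ of terms $\tau_1,\dots,\tau_r$ is a sum of syzygies having at most two terms in all.*

*(d) If $A$ is a field, then $T/I$ is the direct sum of the distinct lines spanned by monomials.*

*Proof:* For (a), apply Lemma 1.1 to the submodule of $T\oplus\bigoplus Ae_\lambda$ generated by $I$ and the $e_\lambda-\tau_\lambda$. The other statements follow by applying (a) to the monomials of $S$, to the terms $x^u\tau$, to the terms $x^u\tau_j$, and to one monomial from each line. ∎

**Corollary 1.3.** *Let $A$ be a field or a Prüfer domain, with fraction field $K$, and let $[K':K]=d<\infty$. If $J\subseteq K'[x]$ is binomial, then $J\cap A[x]$ is $(d+1)$-nomial.*

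*Proof:* By Corollary 1.2 (d), it suffices to show that the $A$-linear relations among finitely many vectors of $K^d$ are generated by relations involving at most $d+1$ of them. This can be checked locally, so let $A$ be a valuation ring. The vectors span a free module of rank at most $d$. By Nakayama's lemma some of them form a basis, and the expressions of the others in this basis generate all relations. ∎

## 2. Laurent binomial ideals and roots of unity

Let $k$ be a field, $G$ a lattice, and $k[G]$ its Laurent polynomial ring. For a sublattice $L_\rho\subseteq G$ and a homomorphism $\rho:L_\rho\to k^*$, put $I(\rho)=(x^m-\rho(m):m\in L_\rho)$. We use the following facts from Eisenbud–Sturmfels [1994], Theorem 2.1 and Corollary 2.2.

- Every proper binomial ideal of $k[G]$ has the form $I(\rho)$.
- The binomials given by a basis of $L_\rho$ form a regular sequence generating $I(\rho)$. Hence $I(\rho)$ has no embedded primes.
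- In characteristic zero, $I(\rho)$ is radical.

Write $\operatorname{Sat}L=G\cap\mathbf QL$. A prime $\mathfrak q\subset k[G]$ has *level* $N\in\mathcal N$ if it is minimal over some $I(\sigma)$ for which $|\operatorname{Sat}L_\sigma/L_\sigma|$ divides a power of $N$. Every multiple of $N$ in $\mathcal N$ is then a level too. We call $\mathfrak q$ *split* if it is the radical of a binomial ideal.

We need the following case of the theorem of Kneser [1975]. *Let $E/k$ be a separable field extension generated by a group $U$, where $k^*\subseteq U\subseteq E^*$ and $U/k^*$ is finite. If $z^4-1$ splits over $k$, and all roots of unity of odd prime order in $U$ lie in $k$, then $[E:k]=|U/k^*|$.*

**Proposition 2.1.** *If $\mathfrak q$ has level $N$ and $k_N=k$, then $\mathfrak q$ is split.*

*Proof:* Let $\sigma$ be as in the definition and let $p=\operatorname{char}k$. Let $L'/L_\sigma$ be the prime-to-$p$ part of $\operatorname{Sat}L_\sigma/L_\sigma$, or the whole group if $p=0$. The image $E$ of $k[L']$ in $k[G]/\mathfrak q$ is a finite separable field extension of $k$. It is generated by the group $U$ of images of nonzero terms.

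Let $L_\rho$ consist of those $m\in L'$ for which $x^m$ has image in $k^*$, and call this image $\rho(m)$. Then $I(\sigma)\subseteq I(\rho)\subseteq\mathfrak q$ and $U/k^*\cong L'/L_\rho$. A root of unity of prime order $\ell$ in $U\setminus k^*$ would force $\ell\mid N$, contrary to $k_N=k$. Kneser's theorem therefore gives $[E:k]=|L'/L_\rho|$, so $E=k[L']/I(\rho)$.

The ring $k[\operatorname{Sat}L_\sigma]/I(\rho)$ equals $E$ if $p=0$. Otherwise a power of Frobenius maps it into $E$. In both cases it has a single prime. Since $k[G]/I(\rho)$ is a Laurent polynomial ring over it, $I(\rho)$ has a single minimal prime, which must be $\mathfrak q$. ∎

Part (a) of the next result will make our bound exact.

**Proposition 2.2.** *(a) For each $N\in\mathcal N$ there is $\theta\in k_N$ whose conjugates form a $k$-basis of $k_N$, and such that $\theta^m\in k^*$ for some integer $m>0$ invertible in $k$.*

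*(b) If $\operatorname{char}k=p>0$, then $d(k)$ is $1$ or $\infty$.*

*Proof:* (a) Let $H=\operatorname{Gal}(k_N/k)$. The conjugates of $\theta$ form a basis exactly when $\det(hh'\theta)_{h,h'\in H}\ne0$. In characteristic $p$, the group $H$ acts faithfully on the finite field $F$ generated by the $N$th roots of unity, and we take for $\theta$ a generator of a normal basis of $F/F^H$.

In characteristic zero, write $N=4\ell_1\cdots\ell_r$ with primes $\ell_1<\dots<\ell_r$. Choose $\zeta_j$ of order $\ell_j$, and put
$$\theta=(1+\sqrt{-1})\,\zeta_1\cdots\zeta_r .$$
Then $\theta^N\in\mathbf Q^*$. Up to sign, the determinant is the product of the sums $\sum_h\chi(h)\,h\theta$ over the characters $\chi$ of $H$. We show by induction on $r$ that these sums are nonzero for every subgroup $H$ of $\operatorname{Gal}(\mathbf Q_N/\mathbf Q)$.

For $r=0$ the possible sums are $1+\sqrt{-1}$, $2$ and $2\sqrt{-1}$. For $r>0$, the order of $H$ divides $2\prod(\ell_j-1)$ and so is prime to $\ell_r$. Hence the values of $\chi$ and the conjugates of $\theta/\zeta_r$ lie in a cyclotomic field of conductor prime to $\ell_r$. Over that field $\zeta_r,\dots,\zeta_r^{\ell_r-1}$ are linearly independent. The coefficient of $\zeta_r$ in our sum is the corresponding sum for $\theta/\zeta_r$ and the stabilizer of $\zeta_r$ in $H$. It is nonzero by induction.

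(b) By Zsigmondy [1892], for every $m>6$ there is a prime $\ell$ modulo which $p$ has order $m$. So the roots of unity of prime order generate $\overline{\mathbf F}_p$. The Galois group of $\bigcup k_N$ over $k$ therefore embeds in the torsion-free group $\widehat{\mathbf Z}$. ∎

## 3. Finiteness over zero-dimensional chain rings

In this section $A$ is a zero-dimensional chain ring, possibly a field. Its maximal ideal $\mathfrak m$ consists of nilpotents. A bar denotes reduction to $k=A/\mathfrak m$. We fix a finitely generated ideal $I\subseteq S$, not necessarily binomial, and put $R=S/I$. For Noetherian $A$ the results below are standard. For related results over valuation rings of rank one, see Gabber–Ramero [2004].

A *small subring* $A_0\subseteq A$ is the localization of a finitely generated subring at its intersection with $\mathfrak m$. It is Artinian local, with maximal ideal $\mathfrak m_0$ and residue field $k_0\subseteq k$. Put $S_0=A_0[x]$. "For all large $A_0$" means for all small subrings containing a suitable finite set.

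**Lemma 3.1.** *There are finitely many ideals $K_j=\overline{(I:a_j)}$, with $a_j\in A$, having the following property. For all large $A_0$, the $S_0$-module $R$ has a finite filtration in which each quotient is a direct sum of copies of some $k_0[x]/(K_j\cap k_0[x])$.*

*Proof:* We use Noetherian induction on $\bar I\subseteq k[x]$, treating all nonzero quotients of $A$ at once. Choose maps
$$S^s\xrightarrow{\ \psi\ }S^r\xrightarrow{\ \phi\ }S$$
such that $\phi$ has image $I$ and the reduced sequence is exact. Let $W$ be the $A$-span of a set of monomials forming a basis of $k[x]/\bar I$.

For large $A_0$ the maps are defined over $A_0$. Their reduction modulo $\mathfrak m_0$ is exact, with cokernel $k_0[x]/(\bar I\cap k_0[x])$. As $\mathfrak m_0$ is nilpotent, $S_0=\phi(S_0^r)+(W\cap S_0)$. Hence $\mathfrak mS=\phi(\mathfrak mS^r)+\mathfrak mW$. We may therefore alter $\psi$, without changing its reduction, so that the entries of $\phi\psi$ lie in $\mathfrak mW$. Let $b\in\mathfrak m$ generate the ideal of all their coefficients, and write the entries as $bh_1,\dots,bh_s$ with $h_j\in W$.

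For large $A_0$, each $A_0$-module $E$ killed by $A_0\cap bA$ gives a complex
$$E[x]^s\to E[x]^r\to E[x].$$
If $E$ is a $k_0$-vector space, this complex is exact in the middle, and its cokernel is a direct sum of copies of $k_0[x]/(\bar I\cap k_0[x])$. Filter $A/bA$ by the powers of $\mathfrak m_0$. The long exact homology sequence shows that the complex for $A/bA$ is exact in the middle, and that its cokernel $S/(I+bS)$ has a filtration of the required kind.

If $b=0$ we are done. Otherwise some $\bar h_j$ is nonzero, hence not in $\bar I$. The exactness just proved gives
$$(I:b)=I+(h_1,\dots,h_s)+\operatorname{Ann}(b)S.$$
Thus $(I:b)$ is the preimage of a finitely generated ideal over $A/\operatorname{Ann}(b)$, and its reduction strictly contains $\bar I$. Small subrings of $A$ map onto small subrings of this quotient, with the same residue fields. So induction applies to $S/(I:b)$, and we conclude with the exact sequence
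$$0\to S/(I:b)\to R\to S/(I+bS)\to0. \qquad ∎$$

For a prime $P\supseteq I$, let $\Gamma_P\subseteq R_P$ consist of the elements killed by a power of each element of $P$. Let $\mathcal P(I)$ be the set of primes with $\Gamma_P\ne0$. A *$P$-component* of $I$ is a $P$-primary ideal $Q\supseteq I$ with $\Gamma_P\cap QR_P=0$. We write $J_{(P)}$ for the contraction of $JS_P$ to $S$.

**Proposition 3.2.** *(a) The set $\mathcal P(I)$ is finite. If $P\in\mathcal P(I)$, then $\bar P$ is associated to $\overline{(I:a)}$ for some $a\in A$.*

*(b) If $J\subseteq PS_P$ is finitely generated, then $\Gamma_P\cap J^eR_P=0$ for large $e$. In particular, $P$-components exist.*

*(c) If $Q_P$ is a $P$-component for each $P\in\mathcal P(I)$, then $I=\bigcap Q_P$.*

*Proof:* Write $\Gamma_J(E)$ for the submodule of elements of $E$ killed by a power of $J$. Each prime $P$ contains the nil ideal $\mathfrak mS$, so it is the radical of a finitely generated ideal $J$. For such a $J$ we have $\Gamma_P=\Gamma_J(R)_P$.

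(a) Suppose $\bar P$ is associated to none of the $K_j$. Then some $g\in S\setminus P$ kills every $\Gamma_J(k[x]/K_j)$. Choose a large $A_0$ containing the coefficients of $g$ and of the generators of $J$. Since $k_0[x]/(K_j\cap k_0[x])$ embeds in $k[x]/K_j$, Lemma 3.1 shows that a power of $g$ kills $\Gamma_J(R)$. Thus $\Gamma_P=0$.

(b) We may take generators of $J$ in some large $S_0$. It suffices to prove $\Gamma_J(E)\cap J^eE=0$, for large $e$, whenever $E$ is an $S_0$-module with a filtration as in Lemma 3.1.

Let $E/E'=(F/H)^{(\Lambda)}$ be the top quotient, with $F=S_0$. By the Artin–Rees lemma there is $c$ such that
$$\Gamma_J(F/H)\cap J^c(F/H)=0\quad\text{and}\quad H\cap J^{e+c}F\subseteq J^eH\ \text{ for all }e.$$
Lift the quotient map to $\lambda:F^{(\Lambda)}\to E$. An element $f\in\Gamma_J(E)\cap J^{e+c}E$ lies in $E'$. Write $f=f'+\lambda(v)$ with $f'\in J^{e+c}E'$ and $v\in J^{e+c}F^{(\Lambda)}$. Then $v\in H^{(\Lambda)}$, so $v\in J^eH^{(\Lambda)}$ and $f\in J^eE'$. Induction on the length of the filtration proves the claim. Taking $\sqrt J=P$ gives the component $(I+J^e)_{(P)}$.

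(c) Let $f\notin I$, and let $P$ be minimal over $(I:f)$. Then $f$ gives a nonzero element of $\Gamma_P$, so $f\notin Q_P$. ∎

## 4. Associated primes and isolated components

Let $P$ be a prime of $S$, over any ring $A$. We attach to it the following notation:
$$k=\kappa(P\cap A),\qquad \mathcal Z=\{i:x_i\notin P\},\qquad G=\mathbf Z^{\mathcal Z},$$
$$T=S[x_i^{-1}:i\in\mathcal Z],\qquad M=(x_i:i\notin\mathcal Z).$$
Let $f\mapsto f^\circ$ be the map $T\to k[G]$ that kills $M$ and sends coefficients to $k$. For an ideal $J$, let $J^\circ$ be the ideal generated by its image. Then $P^\circ$ is prime, with preimage $PT$. We say that $P$ has level $N$, or is split, if this holds for $P^\circ$.

Levels persist under integral extensions $A\subseteq B$. Indeed, if $P'\subset B[x]$ lies over $P$, and $P^\circ$ is minimal over $I(\sigma)$, then $P'^\circ$ is minimal over the extension of $I(\sigma)$ by incomparability.

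If $A=k$ and $I$ is binomial, then $G$ permutes the lines of Corollary 1.2 (d). Grouping them into orbits gives an isomorphism of $k[G]$-modules
$$T/IT\;\cong\;\bigoplus_\lambda k[G]/I(\sigma_\lambda).\tag{4.1}$$
This way of viewing $T/IT$ is basic in Dickenstein–Matusevich–Miller [2010] and Kahle–Miller [2014].

**Proposition 4.1.** *Let $A$ be a zero-dimensional chain ring and $I$ a finitely generated binomial ideal. Then every $P\in\mathcal P(I)$ has a level.*

*Proof:* By Proposition 3.2 (a) and Corollary 1.2 (b), we may assume that $A$ is a field and $P=(I:f)$. Then $P^\circ$ is the annihilator of $f$ in the $k[G]$-module (4.1). So it is associated to some $I(\sigma_\lambda)$, and hence minimal over it. ∎

Over a field the next result is contained in Eisenbud–Sturmfels [1994], Corollary 6.5. The idea that it suffices to add monomials appears in Dickenstein–Matusevich–Miller [2010], Kahle [2010] and Eser–Matusevich [2016]. Over a chain ring the splitting (4.1) is not available, and we argue with shortest expressions instead.

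**Theorem 4.2.** *Let $A$ be a zero-dimensional chain ring, and let $J\subseteq T$ be a binomial ideal with radical $PT$. Then the primary ideal $J_{(P)}$ is binomial.*

*Proof:* Let $J'$ be generated by $J$ and all the terms in $J_{(P)}T$. By Corollary 1.2 (b) it suffices to prove $J'=J_{(P)}T$. All congruences below are modulo $J'$. Note that a term $\alpha$ of $T$ is either a unit, or else is nilpotent modulo $J$ and has $\alpha^\circ=0$.

Suppose that $gf\equiv0$ with $g\notin PT$ and $f\not\equiv0$. Write $f\equiv\tau_1+\dots+\tau_r$ with as few terms as possible. Put $\tau\preceq\tau'$ if $\tau'\equiv\alpha\tau$ for a term $\alpha$. Number the $\tau_j$ so that $\tau_1$ is minimal among them in this preorder, and $\tau_j\preceq\tau_1$ exactly for $j\le s$.

For $j\le s$ there are terms with $\tau_j\equiv\alpha_j\tau_1$ and $\tau_1\equiv\beta_j\tau_j$. As $\tau_1\not\equiv0$, the term $\alpha_j$ is not nilpotent modulo $J$, so it is a unit. With $h=\alpha_1+\dots+\alpha_s$ we have the syzygy
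$$gh\,\tau_1+g\tau_{s+1}+\dots+g\tau_r\equiv0 .$$
Write it as a sum of syzygies with at most two terms, by Corollary 1.2 (c). If one of them reads $\alpha\tau_1+\beta\tau_j\equiv0$ with $j>s$, then $\alpha$ is not a unit, since $\tau_j\not\preceq\tau_1$. Therefore
$$g^\circ h^\circ\in\mathfrak a:=(J':\tau_1)^\circ .$$

By the definition of $J'$ we have $\tau_1\notin J_{(P)}T$, so $J\subseteq(J':\tau_1)\subseteq PT$. Thus $\mathfrak a$ is a binomial ideal of $k[G]$ with radical $P^\circ$. Having no embedded primes, it is primary. Hence $h^\circ\in\mathfrak a$.

Let $L$ be the group of those $m\in G$ for which $x^m\tau_1\equiv c\tau_1$ with $c$ a unit of $A$. A binomial of $(J':\tau_1)$ with nonzero image in $k[G]$ has two unit terms, whose exponents differ by an element of $L$. So $\mathfrak a$ is homogeneous for the grading by $G/L$. It contains $h^\circ$ but no unit, so two of the $\alpha_j$ have exponents congruent modulo $L$. Then $\tau_i\equiv c\tau_j$ for some $i\ne j$ and $c\in A$. Replacing $\tau_i+\tau_j$ by $(1+c)\tau_j$ contradicts the minimality of $r$. ∎

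## 5. Primary decomposition into sparse ideals

We now prove the upper bound.

**Theorem 5.1.** *Let $A$ be admissible, and suppose that $d(\kappa(\mathfrak p))\le d<\infty$ for all primes $\mathfrak p$. Then every finitely generated binomial ideal of $S$ has a minimal primary decomposition into $(d+1)$-nomial ideals.*

This follows from a statement that needs no hypothesis on roots of unity.

**Theorem 5.1′.** *Let $A$ be admissible and $I\subseteq S$ a finitely generated binomial ideal. There is a minimal primary decomposition $I=\bigcap Q_P$ such that:*

*(a) each $P$ has a level;*

*(b) if $P$ is split, then $Q_P$ is binomial;*

*(c) if $k=\kappa(P\cap A)$ has characteristic zero and $d(k)<\infty$, then $Q_P$ is $(d(k)+1)$-nomial.*

The components are modeled on those of Eisenbud–Sturmfels [1994], Theorem 7.1′.

**Lemma 5.2.** *Let $A$ be of type 1 or 2, and let $I$ be a finitely generated binomial ideal. If $P\in\mathcal P(I)$ is split, then $I$ has a binomial $P$-component.*

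*Proof:* Write $P^\circ=\sqrt{I(\rho)}$. Choose a basis $m_1,\dots,m_r$ of $L_\rho$ and lifts $c_j\in A$ of $\rho(m_j)$. Put $b_j=x^{m_j}-c_j$ and $J=M+(b_1,\dots,b_r)\subseteq PT$. By Proposition 3.2 (b), choose $e$ with $\Gamma_P\cap J^eR_P=0$.

If $\operatorname{char}k=0$, let $q=1$. If $\operatorname{char}k=p>0$, then $p$ is nilpotent in $A$, and we choose a power $q$ of $p$ with $\binom qi=0$ in $A$ for $0<i<e$. Set
$$Q=\bigl(IT+M^e+(x^{qm_j}-c_j^q:1\le j\le r)\bigr)_{(P)}.$$
The ideal in parentheses is binomial with radical $PT$. So $Q$ is binomial and $P$-primary by Theorem 4.2. We must check that $\Gamma_P\cap QR_P=0$.

If $\operatorname{char}k=p$, then $x^{qm_j}-c_j^q=(b_j+c_j)^q-c_j^q\in J^e$. Hence $QR_P\subseteq J^eR_P$, which suffices.

If $\operatorname{char}k=0$, then $A=k$ and $P^\circ=I(\rho)$. The module $\Gamma_P$ embeds in $E=R_P/M^eR_P$, and $QE=P^\circ E$. Since $M$ is nilpotent there, $E$ is the localization at $P^\circ$ of the $k[G]$-module $T/(I+M^e)T$. By (4.1) it is a direct sum of reduced local quotients of $k[G]_{P^\circ}$. Take an element in both the image of $\Gamma_P$ and $P^\circ E$. Each of its coordinates lies in the maximal ideal and is killed by a power of itself, so it is zero. ∎

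*Proof of Theorem 5.1′:* We may treat the factors of $A$ separately. It suffices to find a decomposition with distinct radicals, since redundant components can then be deleted.

Let $A$ be of type 1 or 2. By Proposition 3.2 we may choose a $P$-component independently for each $P\in\mathcal P(I)$. Proposition 4.1 gives (a), and Lemma 5.2 gives (b).

For (c), let $A=k$ have characteristic zero, and let $P$ be nonsplit of level $N$. Choose a prime $P'\subset k_N[x]$ over $P$, and put $R'=R\otimes_kk_N$. The map $R_P\to R'_{P'}$ is faithfully flat, and $P'$ is minimal over $Pk_N[x]$. So this map embeds $\Gamma_P$ in $\Gamma_{P'}$. By Proposition 2.1 and Lemma 5.2, the ideal $Ik_N[x]$ has a binomial $P'$-component. Its contraction is a $P$-component of $I$, and Corollary 1.3 gives (c).

Now let $A$ be of type 3, with fraction field $K$, and put $I_1=IK[x]\cap S$. The algebra $S/I_1$ is torsion-free, hence flat over $A$. A flat algebra of finite type over a domain is finitely presented (Raynaud–Gruson [1971], Part I, Corollaire 3.4.7). So $I_1$ is finitely generated, and $aI_1\subseteq I$ for some nonzero $a\in A$. Since $(I_1:a)=I_1$, it follows that
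$$I=I_1\cap(I+aS).$$

We decompose $I_1$ by contracting the components of $IK[x]$ found above. Each is contracted from a binomial ideal over $K$ or $K_N$, so Corollary 1.3 gives (b) and (c). The ring $A/aA$ is zero-dimensional with finitely many primes, or is zero. It is therefore a finite product of rings of type 2. We decompose $I+aS$ over these rings and take preimages in $S$, noting that the preimage of a binomial ideal is binomial. None of these operations changes $P^\circ$, and the primes obtained are distinct. ∎

*Proof of Theorem 5.1:* By Proposition 2.2 (b), each residue field of positive characteristic has $d(k)=1$. The corresponding primes $P$ in Theorem 5.1′ are split by Proposition 2.1, so their components are binomial. Part (c) covers the others. ∎

Over any ring, the radicals in a minimal primary decomposition of $I$ are exactly the primes of the form $\sqrt{(I:f)}$ (Atiyah–Macdonald [1969], Theorem 4.5). We call them the associated primes of $I$.

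**Corollary 5.3.** *A finitely generated binomial ideal over an admissible ring has a binomial primary decomposition if and only if each associated prime is the radical of a binomial ideal.*

*Proof:* Necessity is clear. If $P=\sqrt J$ with $J$ binomial, then $P^\circ=\sqrt{J^\circ}$, so Theorem 5.1′ (b) applies. ∎

**Corollary 5.4.** *Let $A$ be of type 3, with fraction field $K$; for instance, let $A$ be the ring of integers of a number field. Let $I\subseteq A[x]$ be a finitely generated binomial ideal. There is $N\in\mathcal N$ such that $IB[x]$ has a minimal binomial primary decomposition, where $B$ is the integral closure of $A$ in $K_N$.*

*Proof:* Let $N$ be a common level of the primes in the decomposition $I=\bigcap Q_P$ of Theorem 5.1′. The ring $B$ is a Prüfer domain, integral over $A$, with finitely many primes over each prime of $A$. So it is of type 3.

As $B$ is flat over $A$, we have $IB[x]=\bigcap Q_PB[x]$. On $B[x]/Q_PB[x]$ the elements of $P$ act nilpotently and those of $S\setminus P$ act injectively. Let $P'=\sqrt{(IB[x]:f)}$ be an associated prime. Then $P'\cap S$ is the intersection of those $P$ with $f\notin Q_PB[x]$. Being prime, it is one of them. Thus $P'$ has level $N$. It is split by Proposition 2.1, because $z^N-1$ splits over $B$. ∎

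## 6. Lower bounds

The following result completes the proof of the theorem in the Introduction.

**Theorem 6.1.** *If $t(A)<\infty$, then $A$ is admissible, and $t(A)\ge1+d(\kappa(\mathfrak p))$ for every prime $\mathfrak p$.*

We use two remarks throughout. First, $t(A)$ does not increase when $A$ is localized or divided by a finitely generated ideal. To see this, lift a given binomial ideal to $A[x]$, decompose it there, and take the images of the components.

Second, suppose $I=\bigcap Q_j$ is a primary decomposition and $(I:w)$ lies in a prime $P$. Then some $Q=Q_j$ has $(Q:w)\subseteq P$, and hence
$$w\notin Q\qquad\text{and}\qquad(I:w)\subseteq\sqrt Q\subseteq P.\tag{6.1}$$

**Proposition 6.2.** *If $(A,\mathfrak m,k)$ is local and is not a chain ring, then $t(A)=\infty$.*

*Proof:* Choose $a,b$, neither dividing the other. By Nakayama's lemma they give a basis of $(a,b)\otimes k$. Let $I\subset A[x_1,\dots,x_r,z_1,\dots,z_r]$ be generated by
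$$bz_j-ax_jz_1\ \ (1\le j\le r),\qquad az_{j+1}-(a+b)z_j\ \ (1\le j<r),\qquad(a+b)z_r.$$
Put $w=az_1$ and $f_j=1+x_1+\dots+x_j$. By induction $(a+b)z_j\equiv f_jw$ modulo $I$, so $f_r\in(I:w)$.

The rules $az_j\mapsto f_{j-1}$ and $bz_j\mapsto x_j$ define an $A[x]$-linear map $\bigoplus_j(a,b)A[x]z_j\to k[x]/(f_r)$. It kills the generators of $I$ and sends $w$ to $1$. As $I$ is homogeneous in $z$, we get $(I:w)\subseteq(\mathfrak m,z,f_r)$.

By (6.1), in any primary decomposition of $I$ some component has a nonzero image in $k[x]$ contained in $(f_r)$. A nonzero multiple of $f_r$ has an $r$-dimensional Newton polytope, hence at least $r+1$ terms. Since $r$ is arbitrary, $t(A)=\infty$. ∎

**Proposition 6.3.** *Let $(A,\mathfrak m,k)$ be a chain ring with $\operatorname{char}k=0$. If $\epsilon\in\mathfrak m$ and $\epsilon^r\neq0$, then $t(A)\ge r+2$.*

*Proof:* We may assume $\epsilon^{r+1}=0$. Let $I\subset A[x,y_0,\dots,y_r]$ be generated by all
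$$(x-1-i\epsilon)y_i,\qquad\epsilon^r(y_i-y_0),\qquad y_iy_j .$$
As an $A$-module, the part of the quotient ring of degree one in $y$ is $(\bigoplus Ay_i)/(\epsilon^r(y_i-y_0))_i$. So $w=\epsilon^ry_0$ is not in $I$.

Let $Q\supseteq I$ be a primary $t$-nomial ideal with $w\notin Q$. It contains a power of $x-1$. Hence it has a $t$-nomial generator $g$ for which $g_0=g(x,0)$ is nonzero modulo $\mathfrak m$. Since $g_0(1+i\epsilon)y_i\in Q$, the element $g_0(1+i\epsilon)$ does not divide $\epsilon^r$. It therefore lies in $\epsilon^r\mathfrak m$, for $0\le i\le r$.

Let $\nu$ be the order of vanishing of $\bar g_0$ at $1$. A Vandermonde determinant shows that $\nu\le t-1$. Expanding $g_0$ about $1$, we find that
$$\sum_{i=0}^{\nu}(-1)^{\nu-i}\binom\nu i\,g_0(1+i\epsilon)$$
is a unit times $\epsilon^\nu$. If $\nu\le r$, this sum also lies in $\epsilon^r\mathfrak m$, which is impossible. Hence $t-1\ge\nu\ge r+1$. ∎

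For the dual numbers this gives only $t(A)\geq3$. To go further we need a bound on multiplicities of sparse systems. Explicit bounds of this kind are due to Gabrielov [1995]; a qualitative one is enough here.

**Lemma 6.4.** *Fix a field $F$ of characteristic zero and integers $s,t$. The $t$-nomial ideals of $F[x_1,\dots,x_s]$ whose radical is the ideal of a point of $(F^*)^s$ have bounded colength.*

*Proof:* After scaling, the point is $(1,\dots,1)$. Let $(O,\mathfrak n)$ be the completed local ring there. An ideal $J\subseteq O$ has colength at least $e$ if and only if $J+\mathfrak n^e$ does.

First fix the number of generators and of their terms. The Taylor coefficients of $\sum c_ix^{u_i}$ are polynomials in the $c_i$ and $u_i$, and make sense for all $u_i\in F^s$. Thus "colength at least $e$" is a Zariski closed condition on these finitely many parameters. The closed sets decrease with $e$, so they stabilize. Hence the finite colengths that occur are bounded.

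Now let $J$ be as in the statement. Suppose $J'\subseteq JO$ is generated by boundedly many of its $t$-nomials, and $\delta=\dim O/J'>0$. Choose $\delta$ linear forms in the $x_j-1$ that are a system of parameters of $O/J'$. Their colength in $O/J'$ is bounded by the preceding paragraph. It bounds their multiplicity, and hence the number of $\delta$-dimensional minimal primes of $J'$. For each such prime, add to $J'$ a $t$-nomial of $J$ lying outside it. This lowers the dimension.

Starting from $J'=0$, after at most $s$ rounds we reach an ideal of finite colength with boundedly many generators. Its colength is bounded, and so is that of $J$. ∎

**Proposition 6.5.** *If $\operatorname{char}k=0$ and $A=k[\epsilon]/(\epsilon^2)$, then $t(A)=\infty$.*

*Proof:* Suppose $t=t(A)$ is finite. Let $D$ be the bound of Lemma 6.4 for $F=k(x_0)$ and $s=t$, and let $r>4(t+2)D$. We use variables $x_0,\dots,x_t$, $y_1,\dots,y_r$ and $z_0,\dots,z_t$. For $1\le i\le r$ choose exponent vectors
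$$u_i=(u_{i0},\,i,\,i^2,\dots,i^t)$$
with a common coordinate sum $\delta$. Let $\xi_j:A[x]\to A[x_0]$ send every $x_l$ to $x_0$, except that $\xi_j(x_j)=(1+\epsilon)x_0$ for $j\ge1$. Let $I$ be generated by $(y)^2$, $(z)^2$ and all the binomials
$$(x_l-\xi_j(x_l))z_j,\qquad\epsilon(z_j-z_0),\qquad x^{u_1}y_i-x^{u_i}y_1 .$$
Put $w=\epsilon y_1z_0$ and $P=(\epsilon,y,z,x_1-x_0,\dots,x_t-x_0)$.

We have $Pw\subseteq I$. Conversely, $I$ is bihomogeneous in $(y,z)$. In bidegree $(1,1)$ it is killed by the additive map $f(x)y_iz_j\mapsto\xi_j(fx^{u_i})$, because $\epsilon\xi_j=\epsilon\xi_0$. This map sends $f(x)w$ to $\epsilon\,\xi_0(f)x_0^\delta$. So $(I:w)=P$. By (6.1) there is a $P$-primary $t$-nomial ideal $Q\supseteq I$ with $w\notin Q$.

Every nonzero $f\in A[x_0]$ divides $\epsilon f'$ for some nonzero $f'\in k[x_0]$. Therefore
$$f\in A[x_0]\ \text{ and }\ fy_1z_j\in Q\quad\Longrightarrow\quad f=0.\tag{6.2}$$

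For $g\in Q$, write $g\equiv g_0+\sum g_iy_i$ modulo $(y)^2+(z)$, with $g_i\in A[x]$. Let $c_i=g_i(0)$, the coefficient of the monomial $y_i$ in $g$. Applying (6.2) to $gy_1z_j$ gives $\xi_j(g_0)=0$. Applying it next to $gx^{u_1}z_j$ gives $\xi_j(\sum g_ix^{u_i})=0$. The coefficients of $x_0^\delta$ in these equations yield $\sum c_i=0$ and $\sum c_i(1+i^j\epsilon)=0$. Hence
$$\sum_i\bar c_i\,i^j=0\qquad(1\le j\le t).$$
If $g$ is a $t$-nomial, a Vandermonde determinant shows that all $\bar c_i$ vanish. Since $Q\subseteq(\epsilon,x,y,z)$, multiplying $g$ by a polynomial only multiplies the vector $(\bar c_i)$ by a scalar. So all $\bar c_i$ vanish for every $g\in Q$.

On the other hand, let $E=(S/Q)\otimes_{k[x_0]}F$. By Lemma 6.4, $\dim_FE/(\epsilon,y,z)\le D$. In $E$ each $y_i$ is a multiple of $y_1$, and at most $4(t+2)$ monomials in $\epsilon,y_1,z_0,\dots,z_t$ are nonzero. So $\dim_FE\le4(t+2)D<r$, and the $y_i$ are linearly dependent over $F$.

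Because $Q$ is $P$-primary, $S/Q$ is torsion-free over $k[x_0]$. Thus $Q$ contains an element $\sum g_i(x_0)y_i$, with $g_i\in k[x_0]$ and some $g_i(0)\ne0$. This is a contradiction. ∎

*Proof of Theorem 6.1:* By Proposition 6.2, the localizations of $A$ at primes are chain rings. In such a localization every proper principal ideal is a finite intersection of primary ideals, hence is primary. Let $a$ lie in a nonmaximal prime, and let $b$ be a nonunit outside that prime. No power of $b$ lies in $(ab)$, so $a\in(ab)$ and $a=0$. Thus each localization is zero-dimensional or is a one-dimensional domain.

Every principal ideal of $A$, including $0$, has finitely many minimal primes. The minimal primes of $A$ are pairwise comaximal, so $A$ is a finite product of rings with one minimal prime. By the local description, each factor is either a zero-dimensional chain ring or a one-dimensional Prüfer domain. In the latter case each nonzero element lies in finitely many maximal ideals.

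Suppose some localization has maximal ideal $\mathfrak m\ne0$ and residue field $k$ of characteristic zero. By Proposition 6.3 there is $r$ with $\epsilon^r=0$ for all $\epsilon\in\mathfrak m$. In a chain ring this gives $\mathfrak m^r=0$. Hence $\mathfrak m\neq\mathfrak m^2$, and any $\epsilon\in\mathfrak m\setminus\mathfrak m^2$ generates $\mathfrak m$. By Cohen's structure theorem the quotient by $\epsilon^2$ is $k[\epsilon]/(\epsilon^2)$. This contradicts Proposition 6.5. Therefore $A$ is admissible.

It remains to prove $t(A)\ge1+e$, where $k=\kappa(\mathfrak p)$ and $e=[k_N:k]$ with $N\in\mathcal N$. After localizing and dividing by a principal ideal, we may assume that $(A,\mathfrak m,k)$ is local and zero-dimensional. Take $\theta$ and $m$ from Proposition 2.2 (a). Let $\theta_1,\dots,\theta_e$ be the conjugates of $\theta$, let $c\in A$ lift $\theta^m$, and put
$$I=(x_i^m-cx_0^m:1\le i\le e)\subset A[x_0,\dots,x_e].$$
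The kernel $P$ of the map $S\to k_N[x_0]$ with $x_i\mapsto\theta_ix_0$ is a prime containing $I$. Its reduction $\bar P$ is homogeneous. Up to scalars, the only linear form in $\bar P$ is
$$x_1+\dots+x_e-(\theta_1+\dots+\theta_e)\,x_0,$$
which has $e+1$ terms because the $\theta_i$ are linearly independent.

The finite $A$-algebra $A[v_1,\dots,v_e]/(v_i^m-c)_i$ is a product of local rings, and it is reduced modulo $\mathfrak m$. So its factor $B$ at the point $(\theta_i)$ has $B/\mathfrak mB=k_N$. By Nakayama's lemma, $1=\sum a_iv_i$ in $B$ for some $a_i\in A$. Setting $v_i=x_i/x_0$ exhibits $(S/I)_P$ as a localization of $B[x_0]$. Hence $x_0-\sum a_ix_i$ lies in every primary ideal $Q$ with $I\subseteq Q\subseteq P$.

Every primary decomposition of $I$ includes such a $Q$. In any generating set of $Q$, some element must have a nonzero linear part modulo $\mathfrak m$. That linear part lies in $\bar P$, so it has $e+1$ terms. ∎
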